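\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}[1]{\smallskip\noindent{\sl Proof of #1.}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\it Step #1.}\ }
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Contraction, uniqueness of the steady state and global stability
for isotropic diffusively excited granular media with arbitrary inelasticity}
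\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space-homogeneous Boltzmann equation for {\it inelastic hard spheres} heated by a {\it diffusive bath}, in dimension $N\ge3$. Uniqueness and stability of its steady state were known only for a restitution coefficient $\alpha$ close to $1$. We remove this restriction for isotropic distributions. For {\it every} $\alpha\in[0,1)$ there is exactly one isotropic steady state of given mass. It attracts all isotropic solutions of finite energy exponentially fast, with constants independent of the initial datum. The proof rests on a contraction property of isotropic hard spheres: the Kantorovich distance between the energy distributions of two solutions decreases in time.
\end{abstract}

\textbf{Mathematics Subject Classification (2020)}: 35Q20, 76P05, 76T25, 82C40.

\textbf{Keywords}: granular gases; hard spheres; thermal bath; strong inelasticity; steady state; uniqueness; Kantorovich distance; Liapunov functional.

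\tableofcontents

\section{Introduction}

\subsection{The model and main result}

Let $f_t$ be the velocity distribution, on $\R^N$ with $N\ge3$, of a homogeneous gas of inelastic hard spheres in a thermal bath of strength $\tau>0$. It obeys
\begin{equation}\label{evol}
\partial_t f=Q_\alpha(f,f)+\tau\,\Delta_v f,\qquad f_0=f_{\rm in},
\end{equation}
and the steady states are the solutions of
\begin{equation}\label{stat}
Q_\alpha(F,F)+\tau\,\Delta_v F=0 .
\end{equation}
Here $\alpha\in[0,1]$ is the normal restitution coefficient. Throughout the paper we set
\[
\beta=\frac{1+\alpha}2\in\Big[\frac12,1\Big],\qquad \eps=1-\beta=\frac{1-\alpha}2\in\Big[0,\frac12\Big].
\]
A collision with impact direction $n\in\Sp^{N-1}$ turns the velocities $v,v_*$ into
\[
v'=v-\beta\,(u\cdot n)\,n,\qquad v_*'=v_*+\beta\,(u\cdot n)\,n,\qquad u=v-v_* .
\]
With $dn$ the uniform probability on the sphere, the collision operator is
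\begin{equation}\label{defQ}
\langle Q_\alpha(g,f),\psi\rangle=\iiint |u\cdot n|\,\big(\psi(v')-\psi(v)\big)\,dn\,g(dv_*)\,f(dv),
\end{equation}
and its symmetric form is $\tilde Q_\alpha(g,f)=(Q_\alpha(g,f)+Q_\alpha(f,g))/2$. In the variable $\sigma=\hat u-2(\hat u\cdot n)n$, where $\hat u=u/|u|$, this is the operator of \cite{GPV,MM} with the physical hard-sphere cross-section, proportional to $(1-\hat u\cdot\sigma)^{-(N-3)/2}$. We call a measure {\it isotropic} when it is invariant under rotations; its momentum then vanishes.

Gamba, Panferov and Villani \cite{GPV} constructed solutions of (\ref{stat}) in the Schwartz class $\Ss(\R^N)$ for all $\alpha\in(0,1)$, and left their uniqueness open. Mischler and Mouhot answered the question for nearly elastic collisions. For the operator (\ref{defQ}) their theorem contains the following.

\begin{theo}[\cite{MM}]\label{thMM}
Let $N=3$. There is $\alpha_*<1$ such that, for $\alpha\in[\alpha_*,1)$, the steady state with given mass and zero momentum is unique in the class of \cite{GPV}. For $\tau=1-\alpha$, a solution with unit mass, zero momentum and $f_{\rm in}\in L^1_3$ converges to it exponentially fast, provided $\alpha$ exceeds a second threshold $\alpha_{**}<1$ which depends on the energy and on the $L^1_3$ norm of $f_{\rm in}$.
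\end{theo}

Our main result removes both thresholds in the isotropic class.

\begin{theo}\label{thmain}
Let $N\ge3$, $\tau>0$, and let $\alpha\in[0,1)$ be arbitrary. Equation (\ref{stat}) has exactly one solution $F_\alpha$ among the isotropic probability measures with a finite third moment. It belongs to $\Ss(\R^N)$. For every isotropic probability measure $f_{\rm in}$ of finite energy, the solution of (\ref{evol}) converges to $F_\alpha$ exponentially fast in $\Ss(\R^N)$, uniformly with respect to $f_{\rm in}$.
\end{theo}

\subsection{Normalization and elastic scaling}

The mass, and any constant factor in the cross-section, can be absorbed in $\tau$ and in the unit of time. We therefore work with probability measures. We keep $\tau$ free and track it in the rate of convergence. The choice made in \cite{MM} is $\tau=1-\alpha$, which keeps the temperature of order one as $\alpha\to1$. In that scaling the slowest eigenvalue found in \cite{MM} is of order $1-\alpha$. The rate obtained below is of order $1-\alpha$ on the whole interval $[0,1)$.

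\subsection{Motivation and earlier work}

The restitution coefficient of a real material is a fixed number, and there is no reason for it to lie in a perturbative neighbourhood of $1$. The physics literature, for instance \cite{vNE}, computes with ``the'' isotropic steady state at all values of $\alpha$. Theorem~\ref{thmain} shows that this object is well defined.

For hard spheres, existence, smoothness and tail estimates hold without smallness of the inelasticity \cite{GPV,BGP}. The uniqueness and stability results we know of all perturb the elastic equation, following \cite{MM0,MM}. This is the case for viscoelastic spheres \cite{AL}, for weakly inhomogeneous data \cite{Tr}, and for a bath of particles \cite{BCL,CL}. A Liapunov functional is built in \cite{MM} for small inelasticity and smooth data, and evidence for another one is presented in \cite{GS}.

The situation is different for Maxwell molecules, whose collision rate does not depend on $|u|$. Tanaka \cite{Ta} proved that the quadratic Wasserstein distance does not increase along the elastic flow. Bisi, Carrillo and Toscani \cite{BCT} and Bolley and Carrillo \cite{BC} obtained strict contractions for the heated inelastic model. For hard spheres, transport distances have given stability estimates (see e.g.\ \cite{FM,No,He}), but to our knowledge no contraction.

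\subsection{Notation}

We write $\langle v\rangle=(1+|v|^2)^{1/2}$, $\|f\|_{W^{k,1}_q}=\sum_{|j|\le k}\int|\partial^jf|\,\langle v\rangle^q\,dv$ and $L^1_q=W^{0,1}_q$. These norms define the topology of $\Ss(\R^N)$. The moment of order $k$ is $\mm_k(f)=\int|v|^kf(dv)$, and $\PP$ is the set of isotropic probability measures with $\mm_2<\infty$.

To an isotropic signed measure $h$ with zero mass and $\mm_2(|h|)<\infty$ we associate
\[
H(x)=h\big(\{|v|^2>x\}\big),\qquad \|h\|_*=\int_0^\infty|H(x)|\,dx\le \mm_2(|h|).
\]
By Fubini's theorem,
\begin{equation}\label{ibp}
\int\varphi(|v|^2)\,h(dv)=\int_0^\infty\varphi'(x)\,H(x)\,dx
\end{equation}
when $\varphi$ is Lipschitz, and also when $|\varphi'(x)|\le C(1+\sqrt x)$ and $\mm_3(|h|)<\infty$. For $f,g\in\PP$ we set
\[
\WW(f,g)=\|f-g\|_* .
\]
This is the Kantorovich distance $W_1$ between the laws of $|v|^2$ under $f$ and $g$. Since that law determines an isotropic measure, $(\PP,\WW)$ is a complete metric space.

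A {\it solution} of (\ref{evol}) is a weakly continuous curve $f:[0,\infty)\to\PP$ which satisfies the equation, integrated in time, against every $\psi\in C^2_b(\R^N)$, and such that
\begin{equation}\label{class}
\forall\,T>0,\qquad \sup_{t\le T}\int\langle v\rangle^2\,|f_t|(dv)+\int_0^T\mm_3(|f_t|)\,dt<\infty .
\end{equation}
Signed solutions of linear equations are understood in the same sense.

Finally, $\omega,\omega_*$ are two independent copies of the first coordinate of a uniform point of $\Sp^{N-1}$. We put $\mu_k=\E|\omega|^k$, so that $\mu_2=1/N$ and $\mu_3=2\mu_1/(N+1)$, and
\begin{equation}\label{defgamma}
\gamma_\alpha=\frac{3\mu_1}{N}\,\beta\eps=\frac{3\mu_1}{4N}\,(1-\alpha^2).
\end{equation}
In dimension three, $\gamma_\alpha=(1-\alpha^2)/8$.

\subsection{Summary of the results}

Everything follows from the next inequality.

\begin{theo}\label{thcontr}
Let $N\ge3$, $\alpha\in[0,1]$ and $\tau\ge0$. Any two solutions $f,g$ of (\ref{evol}) satisfy, for $t\ge0$,
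\begin{equation}\label{contr1}
\WW(f_t,g_t)\le\WW(f_0,g_0)\,\exp\Big(-\frac{\gamma_\alpha}2\int_0^t\big(\mm_1(f_s)+\mm_1(g_s)\big)\,ds\Big).
\end{equation}
If $\alpha<1$, they also satisfy, for $t>0$,
\begin{equation}\label{contr2}
\WW(f_t,g_t)\le\frac{16}{\gamma_\alpha^2\,t^2}.
\end{equation}
\end{theo}

For $\alpha=1$ and $\tau=0$ this is an analogue of Tanaka's theorem for isotropic elastic hard spheres. We now give the detailed form of Theorem~\ref{thmain}.

\begin{theo}\label{thsum}
Let $N\ge3$, $\tau>0$ and $\alpha\in[0,1)$.
\begin{itemize}
\item[(i)] Equation (\ref{stat}) has a unique solution $F_\alpha\in\PP$ with $\mm_3<\infty$, and $F_\alpha\in\Ss(\R^N)$. The number $\lambda_\alpha=\gamma_\alpha\,\mm_1(F_\alpha)/2$ satisfies
\begin{equation}\label{rate}
c_N\,(1-\alpha)^{2/3}\,\tau^{1/3}\le\lambda_\alpha\le C_N\,(1-\alpha)^{2/3}\,\tau^{1/3},
\end{equation}
with computable constants $c_N,C_N>0$ depending only on $N$.

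\item[(ii)] The path $\alpha\mapsto F_\alpha$ is $C^1$ from $[0,1)$ into $W^{k,1}_q$, for all $k,q\in\N$.

\item[(iii)] Let $\LL_\alpha h=2\tilde Q_\alpha(F_\alpha,h)+\tau\Delta h$. Every isotropic solution of $\partial_th=\LL_\alpha h$ with zero mass satisfies $\|h_t\|_*\le e^{-2\lambda_\alpha t}\|h_0\|_*$. Every eigenvalue of $\LL_\alpha$ with an isotropic eigenfunction in $L^1_3$ of zero mass has real part at most $-2\lambda_\alpha$.

\item[(iv)] Each $f_{\rm in}\in\PP$ gives rise to a unique solution of (\ref{evol}). For all $k,q\in\N$ and $\eta\in(0,1)$ there is $C=C(N,\alpha,\tau,k,q,\eta)$ such that
\begin{equation}\label{strong}
\forall\,f_{\rm in}\in\PP,\ \forall\,t\ge1,\qquad\|f_t-F_\alpha\|_{W^{k,1}_q}\le C\,e^{-\eta\lambda_\alpha t}.
\end{equation}

\item[(v)] The distance $\WW(\cdot,F_\alpha)$ is a strict Liapunov functional on all of $\PP$:
\begin{equation}\label{liap}
\forall\,t\ge s\ge0,\qquad\WW(f_t,F_\alpha)\le e^{-\lambda_\alpha(t-s)}\,\WW(f_s,F_\alpha).
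\end{equation}
The rate in (\ref{liap}) is optimal up to a factor depending only on $N$.
\end{itemize}
\end{theo}

\begin{rem}
For $N=3$ and $\alpha\ge\alpha_*$, the steady state of Theorem~\ref{thMM} is isotropic because it is unique, so it equals $F_\alpha$. Thus (ii) continues the branch of Mischler and Mouhot down to $\alpha=0$. Their theorem needs no symmetry, allows other cross-sections, and has strong-norm constants uniform as $\alpha\to1$; we do not recover these features. In particular, we do not decide whether non-isotropic steady states exist far from $\alpha=1$. Our proof does not cover $N=2$.
\end{rem}

\subsection{Method of proof and plan of the paper}

For isotropic distributions, (\ref{evol}) describes a jump-diffusion process for the energy $x=|v|^2$. We measure differences of solutions through their distribution functions $H$. It is classical that such an $L^1$ norm is controlled when the dynamics preserves order; see Crandall and Tartar \cite{CT}. So we ask whether the rate at which a particle crosses a given energy level is monotone in the two incoming energies.

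This amounts to four statements, according to the direction of the crossing and the energy which is varied. Three of them are true. The fourth fails when $\alpha<1$, because a faster partner may stop a particle more efficiently. The main point is that this defect costs at most one half of what the dissipation of energy gains, for every $\alpha$. The bath does no harm, since it acts on $H$ as the heat equation in dimension $N+2$.

Section~2 contains the estimates on one collision, and Section~3 turns them into Theorem~\ref{thcontr}. Section~4 gives the Cauchy theory and uniform bounds, by standard arguments close to those of \cite{GPV}. Theorem~\ref{thsum} is proved in Sections~5 and~6. The passage from a contraction to strong convergence, through uniform regularity and interpolation, follows the scheme of \cite{BCT}. Two elementary lemmas are left to the appendices. Theorem~\ref{thMM} is not used.

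\section{Estimates on the energy exchanged in a collision}

In this section $\alpha\in[0,1]$. Consider two particles with energies $x,y$ and independent uniformly distributed directions. We set
\[
A=\sqrt x,\qquad B=\sqrt y,\qquad a=A\,\omega,\qquad b=B\,\omega_* .
\]
For each $n$, the pair $(v\cdot n,v_*\cdot n)$ has the law of $(a,b)$. The outgoing energies are
\begin{equation}\label{xprime}
x'=x-a^2+(\eps a+\beta b)^2,\qquad y'=y-b^2+(\beta a+\eps b)^2 .
\end{equation}
For $\varphi\in C^1([0,\infty))$ define $\nu(x,y)=\E|a-b|$ and
\[
J\varphi(x,y)=\E\big[|a-b|\,(\varphi(x')-\varphi(x))\big],\qquad K\varphi(x,y)=J\varphi(x,y)+J\varphi(y,x).
\]
Then, for isotropic $g$ and $h$,
\begin{equation}\label{weakK}
\big\langle2\tilde Q_\alpha(g,h),\varphi(|\cdot|^2)\big\rangle=\iint K\varphi(|v|^2,|v_*|^2)\,h(dv)\,g(dv_*).
\end{equation}
Since $x'=x$ when $a=b$, the integrand in $J\varphi$ is $C^1$ in $(A,B)\in[0,\infty)^2$, and so are $J\varphi$ and $K\varphi$. For the function $\id(x)=x$, formula (\ref{xprime}) gives
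\begin{equation}\label{Kid}
K\id=-2\beta\eps\,\E|a-b|^3 .
\end{equation}
The aim of the section is the following bound.

\begin{prop}\label{key}
Let $N\ge3$ and let $\varphi\in C^1([0,\infty))$ satisfy $|\varphi'|\le1$. For $x>0$ and $y\ge0$,
\[
\big|\partial_xK\varphi(x,y)+\nu(x,y)\,\varphi'(x)\big|\le\nu(x,y)-\gamma_\alpha\max\Big\{\frac34\sqrt x,\sqrt y\Big\}.
\]
\end{prop}

\subsection{Crossing rates in dimension three}

Here $N=3$, so that $a$ and $b$ are uniform on $(-A,A)$ and $(-B,B)$. For $x,y,s>0$ let
\[
U(x,y,s)=\E\big[|a-b|\,\mathbf 1_{x'>s}\big],\qquad R(x,y,s)=\E\big[|a-b|\,\mathbf 1_{x'<s}\big].
\]
The law of $x'$ has no atom. Hence $U$ and $R$ are continuous and $U+R=\nu$. We first treat upward crossings.

\begin{lem}\label{up}
In the region $x<s$, the rate $U$ is non-decreasing in $x$ and in $y$.
\end{lem}

\pf{Lemma~\ref{up}}
Put
\[
c=\eps a+\beta b,\qquad d=s-x>0,\qquad \ell=\sqrt{a^2+d},\qquad L=\beta B+\eps a .
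\]
The event $x'>s$ is $|c|>\ell$.

\step{1. Dependence on $y$}
If $|c|>\ell$, then $|b|>|a|$, and $c$ has the sign of $b$ because $\beta\ge\eps$. Increasing $B$ with $a$ and $\omega_*$ fixed then increases both $|c|$ and $|a-b|$. So $U$ is non-decreasing in $y$.

\step{2. A formula for the derivative in $x$}
We use the variables $(a,c)$, the identity $|a-b|=|c-a|/\beta$ and the symmetry $(a,c)\mapsto(-a,-c)$. On $\{c>\ell\}$ the constraint $|b|<B$ reduces to $c<L$. Therefore
\[
U=\frac1{2\beta^2B}\int_{-1}^1\Gamma\,d\omega,\qquad
\Gamma=\frac12\big[(L-a)^2-(\ell-a)^2\big]\,\mathbf 1_{L>\ell}.
\]
For fixed $\omega,B,s$, the function $\Gamma$ is locally Lipschitz in $A\in(0,\sqrt s)$, and
\[
A\,\partial_Aa=a,\qquad A\,\partial_AL=\eps a,\qquad A\,\partial_A\ell=-\frac{A^2-a^2}{\ell}.
\]
Since $\eps(1+\beta)=1-\beta^2$, we obtain $2\beta^2A^2B\,\partial_AU=\int_I\Phi(a)\,da$, where $I=\{a\in(-A,A):L>\ell\}$ and
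\[
\Phi(a)=(A^2-a^2)\Big(1-\frac a\ell\Big)+a\,\big(\ell-(1-\beta^2)\,a-\beta^2B\big).
\]

\step{3. Sign of the derivative}
The function $L-\ell$ is increasing for $a\le0$, and its value at $|a|$ is at least its value at $-|a|$. Hence there is $r\in[0,A]$ with $(-r,r)\subset I\subset(-r,A)$. The even part of $\Phi$ is $A^2-(2-\beta^2)a^2$, so
\begin{equation}\label{sympart}
\int_{-r}^r\Phi\,da\ge2r\,(A^2-r^2).
\end{equation}
If $r=A$ we are done. Otherwise $L\le\ell$ at $a=-r$, which gives $\beta B\le\sqrt d+(1+\eps)r$. As $\beta(1+\eps)\le1$, it follows that $\beta^2B\le\beta\sqrt d+r$. Moreover $(1-\beta^2)^2+\beta^2\le1$, so the Cauchy--Schwarz inequality gives $(1-\beta^2)a+\beta\sqrt d\le\ell$. Thus $\Phi(a)\ge-ar$ on $[r,A)$, and
\[
\int_{I\cap[r,A)}\Phi\,da\ge-\frac r2\,(A^2-r^2).
\]
Adding (\ref{sympart}) yields $\partial_AU\ge0$. \qed

For downward crossings, only the dependence on $x$ is monotone.

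\begin{lem}\label{down}
In the region $x>s$, the rate $R$ is non-increasing in $x$ and locally Lipschitz in $y$. Moreover
\begin{equation}\label{defect}
\int_0^x\big(\partial_yR(x,y,s)\big)_+\,ds\le\frac{\beta\eps}4\,\sqrt x .
\end{equation}
\end{lem}

\pf{Lemma~\ref{down}}
Let $\kappa=\beta(1+\eps)=1-\eps^2$.

\step{1. A formula for $R$}
With $z=b-a$, we have $x'=x-\kappa z^2+2\beta bz$. For $z>0$, the condition $x'<s$ means $z>\zeta(b)$, where
\[
\zeta(b)=\frac{D+\beta b}\kappa>0,\qquad D=D(b)=\sqrt{\beta^2b^2+\kappa(x-s)} .
\]
For fixed $b$, the variable $z$ ranges over $(b-A,b+A)$. We have $\zeta(b)>b$: this is clear if $b\le0$, and $\zeta(b)>2b/(1+\eps)$ if $b>0$. The regions $z>0$ and $z<0$ contribute equally, by the symmetry $(a,b)\mapsto(-a,-b)$. Hence
\begin{equation}\label{formR}
R=\frac1{4AB}\int_{-B}^BG(b)\,db,\qquad G(b)=\big((A+b)_+^2-\zeta(b)^2\big)_+ .
\end{equation}
The function $G$ is locally Lipschitz in $(A,b)$ for $A>\sqrt s$. At $z=A+b$ one has $x'=(\eps A-\beta b)^2$. Thus $G(b)>0$ exactly when
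\[
b_-<b<b_+,\qquad b_\pm=\frac{\eps A\pm\sqrt s}\beta .
\]
Note that $b_->-A$, that $b_+\ge|b_-|$, and that $\zeta(b_\pm)=A+b_\pm$. Consequently
\begin{equation}\label{Dpm}
D(b_\pm)=\kappa(A+b_\pm)-\beta b_\pm=A\pm\eps\sqrt s .
\end{equation}

\step{2. Dependence on $x$}
Since $\partial_A\zeta=A/D$, we have $\partial_AG=2p(b)$ on $(b_-,b_+)$, with
\[
p(b)=-\frac{\eps^2A}\kappa+b\,\Big(1-\frac A{(1+\eps)D(b)}\Big).
\]
Therefore $\partial_A(2ABR)=P(B)$, where $P(B)$ is the integral of $p$ over $(b_-,b_+)\cap(-B,B)$. We claim that $P\le0$.

If $B\le|b_-|$, the domain of integration is empty or equal to $(-B,B)$. The even part of $p$ is non-positive, so $P(B)\le0$.

If $B\ge b_+$, we use the primitive
\[
-\frac{\eps^2A\,b}\kappa+\frac1{2\beta^2}\Big(D(b)-\frac A{1+\eps}\Big)^2
\]
of $p$, together with (\ref{Dpm}). This gives
\[
P(B)=-\frac{2\eps^2A\sqrt s}{\kappa\beta}+\frac{2\eps^2A\sqrt s}{\beta^2(1+\eps)}=0 .
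\]

On the remaining interval $[|b_-|,b_+]$ we have $P'=p$. Since $D$ increases on $[0,\infty)$, once $p$ is positive at some $b\ge0$ it stays positive. So the maximum of $P$ on this interval is attained at an endpoint, and the claim follows. Hence $AR$ is non-increasing in $A$, and so is $R\ge0$.

\step{3. Dependence on $y$}
Let $G_e(b)=G(b)+G(-b)$. By (\ref{formR}), $R=(4A)^{-1}\int_0^1G_e(Bt)\,dt$, and so
\[
\partial_yR=\frac1{8AB^3}\int_0^Bb\,G_e'(b)\,db .
\]
Thus (\ref{defect}) follows if we prove that
\begin{equation}\label{goal}
\forall\,b>0,\qquad\int_0^x\big(G_e'(b)\big)_+\,ds\le6\,\beta\eps A^2b .
\end{equation}
Fix $b>0$. As $G(-b)>0$ implies $G(b)>0$, only two ranges of $s$ contribute.

In the first range, $G(b)$ and $G(-b)$ are both positive. Then $s>(\eps A+\beta b)^2\ge\eps^2x$, so this range has length at most $\kappa A^2$. From $\zeta(b)^2+\zeta(-b)^2=2(D^2+\beta^2b^2)/\kappa^2$ and $\eps\le1/2$ we get
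\[
G_e'(b)=4b\,\Big(1-\frac2{(1+\eps)^2}\Big)\le\frac{4\eps^2b}{(1+\eps)^2}.
\]
The contribution to (\ref{goal}) is at most $4\beta\eps^2A^2b/(1+\eps)\le\frac43\beta\eps A^2b$.

In the second range, $G(b)>0=G(-b)$. We replace $s$ by the variable $w=A+b-\zeta(b)$, for which $ds=2D\,dw$. Since $\zeta(-b)\ge A-b$ and $\zeta(b)-\zeta(-b)=2b/(1+\eps)$,
\[
0<w\le\frac{2\eps b}{1+\eps}\le\frac{2b}3 .
\]
Using $\zeta'=\beta\zeta/D$ and $D=\beta((1+\eps)\zeta-b)$, we compute
\[
2D\,G_e'(b)=4\big[(A+b)D-\beta\zeta^2\big]=4\beta\,\big[(A+b)\,(\eps A-\beta(b-w))-w^2\big].
\]
Now $\beta(b-w)\ge\beta^2b/(1+\eps)\ge b/6\ge\eps b/3$. So the last bracket is at most $\eps(A+b)(A-b/3)\le\frac43\eps A^2$. The contribution to (\ref{goal}) is at most $4\beta\cdot\frac43\eps A^2\cdot\frac23b=\frac{32}9\beta\eps A^2b$.

Since $\frac43+\frac{32}9<6$, this proves (\ref{goal}). \qed

\subsection{Proof of Proposition~\ref{key}}

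By continuity we may assume $y>0$. We first show that, whenever $0\le\varphi'\le1$,
\begin{equation}\label{onesided}
\partial_xJ\varphi(x,y)+\nu(x,y)\,\varphi'(x)\ge0,\qquad\partial_yJ\varphi(x,y)\ge-\frac{\gamma_\alpha}2\sqrt x .
\end{equation}

\step{1. Proof of (\ref{onesided}) for $N=3$}
We have
\[
J\varphi(x,y)=\int_x^\infty\varphi'(s)\,U(x,y,s)\,ds-\int_0^x\varphi'(s)\,R(x,y,s)\,ds .
\]
Since $\gamma_\alpha=\beta\eps/2$, the second inequality follows from the monotonicity of $U$ in $y$ and from (\ref{defect}). For $x_1>x$, the monotonicity of $U$ and $R$ in $x$ gives
\[
J\varphi(x_1,y)-J\varphi(x,y)\ge-\int_x^{x_1}\varphi'(s)\,\big(U(x,y,s)+R(x_1,y,s)\big)\,ds .
\]
We divide by $x_1-x$, let $x_1\to x$ and use $U+R=\nu$ to get the first inequality.

\step{2. Proof of (\ref{onesided}) for $N>3$}
Project a uniform point of $\Sp^{N-1}$ on the first three coordinates, and let $\theta\in(0,1)$ be the squared length of the projection. Then $\omega=\sqrt\theta\,\tilde\omega$, with $\tilde\omega$ uniform on $(-1,1)$ and independent of $\theta$. In particular $\E\theta=3/N$ and $\E\sqrt\theta=2\mu_1$. Decompose $\omega_*$ in the same way. Marking three-dimensional objects with an index $3$, and setting $\phi=\varphi((1-\theta)x+\cdot)$, we have
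\[
J\varphi(x,y)=\E\,J_3\phi(\theta x,\theta_*y),\qquad\nu(x,y)=\E\,\nu_3(\theta x,\theta_*y).
\]
Differentiating, and remembering that $\phi$ depends on $x$, we find
\[
\partial_xJ\varphi+\nu\,\varphi'(x)=\E\Big[\theta\,\big(\partial_1J_3\phi+\nu_3\,\phi'(\theta x)\big)+(1-\theta)\,\big(J_3(\phi')+\nu_3\,\phi'(\theta x)\big)\Big],
\]
where the functions of two variables are evaluated at $(\theta x,\theta_*y)$. The first term is non-negative by Step~1. The second is an average of $|a-b|\,\varphi'(x')\ge0$. Likewise
\[
\partial_yJ\varphi=\E\big[\theta_*\,\partial_2J_3\phi\big]\ge-\frac{\beta\eps}4\,\E\theta_*\;\E\sqrt\theta\;\sqrt x=-\frac{\gamma_\alpha}2\sqrt x .
\]

\step{3. The gain due to the dissipation of energy}
We have $\partial_x\E|a-b|^3=\frac3{2x}\,\E[a(a-b)|a-b|]$. The average of $a(a-b)|a-b|$ over the sign of $b$ equals $|a|(a^2+b^2)$ if $|a|\ge|b|$, and $2a^2|b|$ otherwise. In both cases it is at least $a^2\max\{|a|,2|b|\}$. Hence
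\[
\partial_x\E|a-b|^3\ge\frac32\max\{\mu_3A,\,2\mu_1\mu_2B\}=\frac{3\mu_1}N\max\Big\{\frac N{N+1}A,\,B\Big\}.
\]
By (\ref{Kid}) and (\ref{defgamma}),
\begin{equation}\label{gain}
\partial_xK\id\le-2\gamma_\alpha\max\Big\{\frac34A,\,B\Big\}.
\end{equation}

\step{4. Conclusion}
Consider the linear form
\[
T\varphi=\partial_xK\varphi(x,y)+\nu\,\varphi'(x)=\big[\partial_1J\varphi(x,y)+\nu\,\varphi'(x)\big]+\partial_2J\varphi(y,x).
\]
By (\ref{onesided}), $T\varphi\ge-\gamma_\alpha B/2$ when $0\le\varphi'\le1$. If only $|\varphi'|\le1$, we apply this to $(\id\pm\varphi)/2$ and obtain
\[
|T\varphi|\le T\id+\gamma_\alpha B=\nu+\partial_xK\id+\gamma_\alpha B .
\]
The proposition now follows from (\ref{gain}). \qed

\section{Contraction of the flow}

We prove a linear estimate with a source term. It will serve for differences of solutions, for the linearized equation and for the dependence on $\alpha$.

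\begin{prop}\label{linear}
Let $\alpha\in[0,1]$ and $\tau\ge0$. Let $g_t\in\PP$ be weakly continuous with locally bounded energy, and let $Z\in L^1_2$ be isotropic with zero mass. Let $h_t$ be an isotropic signed solution, with zero mass, of
\[
\partial_th=2\tilde Q_\alpha(g_t,h)+\tau\Delta h+Z .
\]
Set $\Lambda_t(x)=\gamma_\alpha\max\{\frac34\sqrt x,\mm_1(g_t)\}$. Then, for $0\le t_0\le t_1$,
\begin{equation}\label{linest}
\|h_{t_1}\|_*+\int_{t_0}^{t_1}\!\!\int_0^\infty\Lambda_t\,|H_t|\,dx\,dt\le\|h_{t_0}\|_*+(t_1-t_0)\,\|Z\|_* .
\end{equation}
\end{prop}

\pf{Proposition~\ref{linear}}
Let $\nu_t(x)=\int\nu(x,|v_*|^2)\,g_t(dv_*)\le\sqrt x+\mm_1(g_t)$. By (\ref{class}), $\nu_tH_t$ is integrable on $(0,T)\times(0,\infty)$ for every $T$.

\step{1. The equation for $H$}
Take $\chi\in C_c^\infty([0,\infty))$, not necessarily vanishing at $0$. Put $\varphi(x)=\int_0^x\chi$ and use the test function $\varphi(|v|^2)$, whose Laplacian is $(4x\chi'+2N\chi)(|v|^2)$. By (\ref{weakK}) and (\ref{ibp}),
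\begin{equation}\label{eqH}
\frac d{dt}\int\chi H_t\,dx=\tau\int\big(4x\chi''+2(N+2)\chi'\big)H_t\,dx-\int\chi\,\nu_tH_t\,dx+\langle\Sigma_t,\chi\rangle
\end{equation}
in the time-integrated sense, where
\[
\langle\Sigma_t,\chi\rangle=\iint\big[\partial_xK\varphi+\nu\,\chi(x)\big](x,|v_*|^2)\,H_t(x)\,g_t(dv_*)\,dx+\langle Z,\varphi(|\cdot|^2)\rangle .
\]
By Proposition~\ref{key}, for almost every $t$ the form $\Sigma_t$ is a measure on $[0,\infty)$, with total variation
\begin{equation}\label{TV}
\|\Sigma_t\|\le\int(\nu_t-\Lambda_t)\,|H_t|\,dx+\|Z\|_* .
\end{equation}

\step{2. Lifting to dimension $N+2$}
Identify each measure on $[0,\infty)$ with the isotropic measure on $\R^{N+2}$ of which it is the image under $z\mapsto|z|^2$. This preserves total variation and absolute continuity. The spherical average of a function in $C^\infty_c(\R^{N+2})$ has the form $\chi(|z|^2)$ with $\chi$ as above, and its Laplacian is $(4x\chi''+2(N+2)\chi')(|z|^2)$. So (\ref{eqH}) reads
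\[
\partial_tH=\tau\Delta_zH-\nu_tH+\Sigma_t\qquad\hbox{on }\R^{N+2}.
\]

\step{3. The $L^1$ estimate}
Let $j_\delta$ be a standard mollifier on $\R^{N+2}$ and $H^\delta=j_\delta*H$. We convolve the equation with $j_\delta$, multiply by $\sgn H^\delta$ and integrate. Kato's inequality $\int\sgn(H^\delta)\,\Delta H^\delta\le0$ gives
\[
\|H^\delta_{t_1}\|_{L^1}+\int_{t_0}^{t_1}\!\!\int\sgn(H_t^\delta)\;j_\delta*(\nu_tH_t)\,dz\,dt\le\|H^\delta_{t_0}\|_{L^1}+\int_{t_0}^{t_1}\|\Sigma_t\|\,dt .
\]
As $\delta\to0$, we have $j_\delta*(\nu_tH_t)\to\nu_tH_t$ in $L^1(dt\,dz)$ and $\sgn(H^\delta)\,H\to|H|$ almost everywhere. Hence the double integral tends to $\iint\nu_t|H_t|$. We insert (\ref{TV}) and cancel this finite term to obtain (\ref{linest}). \qed

\pf{Theorem~\ref{thcontr}}
The difference $h=f-g$ solves $\partial_th=2\tilde Q_\alpha(\frac{f+g}2,h)+\tau\Delta h$. By Proposition~\ref{linear}, the function $w(t)=\WW(f_t,g_t)$ is non-increasing, and almost everywhere
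\[
w'\le-\frac{\gamma_\alpha}2\big(\mm_1(f_t)+\mm_1(g_t)\big)\,w,\qquad w'\le-\frac{3\gamma_\alpha}4\int_0^\infty\sqrt x\,|H_t|\,dx .
\]
The first inequality gives (\ref{contr1}). Since $|H_t|\le1$ and $\int|H_t|=w$, the last integral is at least $\int_0^w\sqrt x\,dx=\frac23w^{3/2}$. So, as long as $w>0$, the non-decreasing function $w^{-1/2}$ has derivative at least $\gamma_\alpha/4$. This gives (\ref{contr2}). \qed

\section{The Cauchy problem and uniform estimates}

From now on $\alpha\in[0,1)$ and $\tau>0$. If $\psi$ has bounded second derivatives, conservation of momentum gives $|\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)|\le C|u|^2$. By (\ref{class}) and truncation, we may therefore test any solution against $|v|^2$:
\begin{equation}\label{energy}
\frac d{dt}\mm_2=2N\tau-\beta\eps\mu_3\iint|u|^3\,f_t(dv)\,f_t(dv_*).
\end{equation}
The double integral lies between $\mm_3$ and $8\,\mm_3$; the lower bound is Jensen's inequality.

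\begin{prop}\label{cauchy}
Each $f_{\rm in}\in\PP$ gives rise to a unique solution $f_t=S_tf_{\rm in}$. For all $k,q\in\N$,
\begin{equation}\label{unif}
\sup_{f_{\rm in}\in\PP}\ \sup_{t\ge1}\ \|S_tf_{\rm in}\|_{W^{k,1}_q}<\infty ,
\end{equation}
and this bound is locally uniform in $\alpha\in[0,1)$.
\end{prop}

\pf{Proposition~\ref{cauchy}}
Uniqueness follows from (\ref{contr1}).

\step{1. Existence}
Let $Q^j$ be the operator (\ref{defQ}) with the rate $\min\{|u\cdot n|,j\}$. On probability measures, $f\mapsto Q^j(f,f)+jf$ is non-negative and Lipschitz in total variation. Picard iteration in the Duhamel formula for $\tau\Delta-j$ then gives a global solution $f^j_t\in\PP$ of the truncated equation. Since $|v'|^2\le|v|^2+|v_*|^2$, its moments stay locally bounded if they are finite initially. Its energy identity is
\[
\mm_2(f^j_T)+\beta\eps\int_0^T\!\!\iiint\min\{|u\cdot n|,j\}\,(u\cdot n)^2\,dn\,f^j_t(dv)\,f^j_t(dv_*)\,dt=\mm_2(f_{\rm in})+2N\tau T .
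\]
So on bounded time intervals the $f_t^j$ are tight, and the functions $t\mapsto\langle f^j_t,\psi\rangle$ are Lipschitz uniformly in $j$, for each $\psi\in C_b^2$. A subsequence converges weakly at every time. The collision integrand is continuous and $O(|u|)$, so the energy bound allows us to pass to the limit in the equation. Fatou's lemma in the energy identity gives (\ref{class}), because $\beta\eps>0$.

\step{2. A Povzner inequality}
By (\ref{xprime}) and convexity,
\[
x'\le(1-\beta\omega^2)\,x+\beta\omega_*^2\,y,\qquad y'\le\beta\omega^2x+(1-\beta\omega_*^2)\,y .
\]
Let $p\ge2$ be an integer. Since $t^p+(1-t)^p\le1-2t(1-t)$ on $[0,1]$ and $\beta\ge1/2$,
\[
x'^p+y'^p-x^p-y^p\le-\omega^2(1-\omega^2)\,x^p-\omega_*^2(1-\omega_*^2)\,y^p+C_p\,(x^{p-1}y+xy^{p-1}).
\]
We multiply by $|a-b|$ and average. In the negative terms we use $\E[\,|a-b|\mid a\,]\ge|a|$ and its symmetric counterpart. In the positive term we use $|a-b|\le A+B$, and then H\"older's inequality $\mm_3\mm_{2p-2}\le\mm_2\mm_{2p-1}$. A solution with locally bounded moments of all orders thus satisfies
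\begin{equation}\label{povzner}
\frac d{dt}\mm_{2p}\le-c\,\mm_{2p+1}+C\,\mm_2\,\mm_{2p-1}+C\,\tau\,\mm_{2p-2},
\end{equation}
with $c,C>0$ depending only on $N$ and $p$.

\step{3. Uniform moments}
Suppose first that $f_{\rm in}$ has compact support. The $f^j$ satisfy (\ref{povzner}) without its negative term. By Gronwall's lemma their moments are locally bounded, uniformly in $j$. So (\ref{povzner}) applies to $f$.

By (\ref{energy}), $\mm_2'\le2N\tau-\beta\eps\mu_3\,\mm_2^{3/2}$. This bounds $\mm_2$ for $t\ge1/4$, independently of $f_{\rm in}$. For such times, (\ref{povzner}) and the inequalities of Young and Jensen give $\mm_{2p}'\le C-c\,\mm_{2p}^{1+1/(2p)}$. This bounds $\mm_{2p}$ for $t\ge1/2$, again independently of $f_{\rm in}$.

Compactly supported measures are dense in $(\PP,\WW)$. By (\ref{contr1}) and Fatou's lemma, the bounds extend to all $f_{\rm in}\in\PP$.

\step{4. Uniform regularity}
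We use the Duhamel formula
\[
f_t=e^{\tau(t-t_0)\Delta}f_{t_0}+\int_{t_0}^te^{\tau(t-s)\Delta}\,Q_\alpha(f_s,f_s)\,ds ,
\]
the estimate (\ref{Qbound}), and the heat kernel bound $\|e^{\tau t\Delta}h\|_{W^{k+1,1}_q}\le Ct^{-1/2}\|h\|_{W^{k,1}_q}$ for $0<t\le1$. When $k=0$ the norms are read as weighted total variations. Suppose that $f_t$ is bounded in $W^{k,1}_q$, for every $q$, on $t\ge1-2^{-k-1}$. Taking $t_0=t-2^{-k-2}$, we find that it is bounded in $W^{k+1,1}_q$, for every $q$, on $t\ge1-2^{-k-2}$. Step~3 starts the induction, and (\ref{unif}) follows. The constants depend on $\alpha$ only through a lower bound on $\beta\eps$. \qed

\section{Uniqueness of the steady state and convergence}

We prove points (i), (iii), (iv) and (v) of Theorem~\ref{thsum}. They contain Theorem~\ref{thmain}.

\step{1. Existence and uniqueness}
Fix $f\in\PP$. By (\ref{contr2}), $\WW(S_tf,S_{t+s}f)\le16/(\gamma_\alpha t)^2$ for all $s\ge0$. So $S_tf$ converges in the complete space $(\PP,\WW)$ to some $F_\alpha$. Each $S_s$ is continuous by (\ref{contr1}), hence $S_sF_\alpha=F_\alpha$. Thus $F_\alpha$ solves (\ref{stat}), and $F_\alpha\in\Ss(\R^N)$ by (\ref{unif}). Any steady state in $\PP$ with $\mm_3<\infty$ is a constant solution, so it equals $F_\alpha$ by (\ref{contr2}).

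\step{2. Size of the rate}
In this step the moments are those of $F_\alpha$, and constants depend only on $N$. By (\ref{energy}), $\mm_3$ is bounded above and below by multiples of $\tau/(1-\alpha)$. In particular $\tau\le C\mm_3$. Then (\ref{povzner}) with $p=2$ gives $\mm_5\le C\,\mm_2\mm_3\le C\,\mm_3^{5/3}$. Since $\mm_3^2\le\mm_1\mm_5$, we get
\begin{equation}\label{m1}
c\,\mm_3^{1/3}\le\mm_1\le\mm_2^{1/2}\le\mm_3^{1/3}.
\end{equation}
This proves (\ref{rate}) and completes (i).

\step{3. The Liapunov functional}
Inequality (\ref{liap}) is (\ref{contr1}) with $g=F_\alpha$, started at time $s$. Suppose that it holds for all data with some rate $\lambda$, and take for $f_{\rm in}$ the Dirac mass at the origin. Then $\WW(f_{\rm in},F_\alpha)=\mm_2(F_\alpha)$, while (\ref{ibp}) and (\ref{energy}) give
\[
\WW(f_t,F_\alpha)\ge\mm_2(F_\alpha)-\mm_2(f_t)\ge\mm_2(F_\alpha)-2N\tau t .
\]
Letting $t\to0$, we find $\lambda\le2N\tau/\mm_2(F_\alpha)$. By Step~2 this is at most $C(N)\,\lambda_\alpha$. This proves (v).

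\step{4. Strong convergence}
By (\ref{contr2}) and (\ref{liap}), $\WW(f_t,F_\alpha)\le16\,\gamma_\alpha^{-2}\,e^{-\lambda_\alpha(t-1)}$ for $t\ge1$. By (\ref{unif}), for $t\ge1$ the difference $f_t-F_\alpha$ stays in a bounded subset of $\Ss(\R^N)$ which does not depend on $f_{\rm in}$. Lemma~\ref{interp} gives (\ref{strong}), and hence (iv).

\step{5. The linearized problem}
Proposition~\ref{linear} with $g_t=F_\alpha$ and $Z=0$ gives the decay stated in (iii), because $\Lambda_t\ge2\lambda_\alpha$. If $\LL_\alpha h=\xi h$, we apply this decay to $\mathrm{Re}(e^{\xi t+i\vartheta}h)$ and take the supremum over $\vartheta\in\R$. We obtain $e^{t\,\mathrm{Re}\,\xi}\le e^{-2\lambda_\alpha t}$, which completes (iii). \qed

\section{Regularity of the path of steady states}

It remains to prove point (ii) of Theorem~\ref{thsum}. All restitution coefficients below lie in a fixed interval $[0,\bar\alpha]$ with $\bar\alpha<1$. The $F_\alpha$ then form a bounded subset of $\Ss(\R^N)$ by (\ref{unif}), and $\lambda_\alpha$ is bounded below by (\ref{rate}). For time-independent $g$ and $h$, Proposition~\ref{linear} says that
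\begin{equation}\label{inverse}
\gamma_\alpha\,\mm_1(g)\,\|h\|_*\le\|2\tilde Q_\alpha(g,h)+\tau\Delta h\|_{L^1_2}
\end{equation}
whenever $g\in\PP\cap\Ss(\R^N)$ and $h\in\Ss(\R^N)$ is isotropic with zero mass.

\step{1. First differences}
Take $h=F_{\alpha'}-F_\alpha$ and $g=(F_{\alpha'}+F_\alpha)/2$. Then
\[
2\tilde Q_\alpha(g,h)+\tau\Delta h=(Q_\alpha-Q_{\alpha'})(F_{\alpha'},F_{\alpha'}).
\]
By (\ref{inverse}) and Lemma~\ref{toolbox}, $\WW(F_{\alpha'},F_\alpha)\le C|\alpha'-\alpha|$. By Lemma~\ref{interp}, $\|F_{\alpha'}-F_\alpha\|_{W^{k,1}_q}\le C_{k,q}|\alpha'-\alpha|^{3/4}$.

\step{2. Second differences}
Let $h_\pm=F_{\alpha\pm r}-F_\alpha$. Subtracting the steady equations, we get
\[
-\LL_\alpha h_\pm=(Q_{\alpha\pm r}-Q_\alpha)(F_\alpha,F_\alpha)+2(\tilde Q_{\alpha\pm r}-\tilde Q_\alpha)(F_\alpha,h_\pm)+Q_{\alpha\pm r}(h_\pm,h_\pm).
\]
By Step~1 and Lemma~\ref{toolbox}, the right-hand side is $\pm r\,Q'_\alpha(F_\alpha,F_\alpha)+O(r^{3/2})$ in $L^1_2$. We add the two identities and use (\ref{inverse}) to obtain $\|h_++h_-\|_*\le Cr^{3/2}$. Lemma~\ref{interp} then gives
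\[
\|F_{\alpha+r}-2F_\alpha+F_{\alpha-r}\|_{W^{k,1}_q}\le C_{k,q}\,r^{5/4}.
\]

\step{3. Conclusion}
The quotients $d_r(\alpha)=(F_{\alpha+r}-F_\alpha)/r$ are continuous in $\alpha$, and $\|d_{2r}-d_r\|_{W^{k,1}_q}\le Cr^{1/4}$ by Step~2. Along $r=2^{-j}$ they therefore converge, locally uniformly on $[0,\bar\alpha)$, to a continuous function $d$. Integrating in $\alpha$ and passing to the limit gives $F_{\alpha_2}-F_{\alpha_1}=\int_{\alpha_1}^{\alpha_2}d(\alpha)\,d\alpha$. Since $\bar\alpha<1$ is arbitrary, the path is $C^1$ on $[0,1)$. \qed

\appendix

\section{Appendix: Bounds on the collision operator}

The following estimates are polynomially weighted variants of \cite[Proposition~A.1]{MM}. We include the proof since our cross-section is unbounded when $N>3$.

\begin{lem}\label{toolbox}
Uniformly in $\alpha\in[0,1]$,
\begin{equation}\label{Qbound}
\|Q_\alpha(g,f)\|_{W^{k,1}_q}\le C_{k,q}\,\|g\|_{W^{k,1}_{q+1}}\|f\|_{W^{k,1}_{q+1}} .
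\end{equation}
For $k=0$ this also holds for measures. Moreover there are bilinear maps $Q'_\alpha$ such that, in the norm of bilinear maps from $W^{2,1}_5\times W^{2,1}_5$ to $L^1_2$,
\[
\|Q'_\alpha\|\le C,\qquad\|Q_{\alpha'}-Q_\alpha-(\alpha'-\alpha)\,Q'_\alpha\|\le C\,|\alpha'-\alpha|^2 .
\]
\end{lem}

\pf{Lemma~\ref{toolbox}}
For $k=0$, use $\langle v'\rangle\le\langle v\rangle\langle v_*\rangle$ and $|u|\le\langle v\rangle\langle v_*\rangle$ in (\ref{defQ}). For each $n$ the linear map $(v,v_*)\mapsto v'$ is onto, so $Q_\alpha(g,f)$ is a function when $f$ and $g$ are. The operator commutes with translations, so Leibniz's rule applies and gives (\ref{Qbound}) for all $k$.

Next, for $\psi\in C_c^\infty$ and $j=1,2$,
\[
\partial_\alpha^j\,[\psi(v')]=\Big(-\frac{u\cdot n}2\Big)^j\,\big(n\cdot(\nabla_v+\nabla_{v_*})\big)^j\,[\psi(v')].
\]
The operator $\nabla_v+\nabla_{v_*}$ annihilates functions of $u$. Integrating by parts, we obtain
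\[
|\partial_\alpha^j\langle Q_\alpha(g,f),\psi\rangle|\le C\,\|g\|_{W^{2,1}_5}\,\|f\|_{W^{2,1}_5}\,\sup_v\frac{|\psi(v)|}{\langle v\rangle^2}.
\]
The case $j=1$ defines $Q'_\alpha$, and Taylor's formula concludes the proof. \qed

\section{Appendix: An interpolation inequality}

\begin{lem}\label{interp}
Let $\mathcal B$ be a bounded subset of $\Ss(\R^N)$, made of isotropic functions with zero mass. For $k,q\in\N$ and $\eta\in(0,1)$ there is $C$ such that $\|h\|_{W^{k,1}_q}\le C\,\|h\|_*^\eta$ for all $h\in\mathcal B$.
\end{lem}

\pf{Lemma~\ref{interp}}
By isotropy, $\hat h(\xi)=\int\varphi(|v|^2)\,h(v)\,dv$ with $\varphi(x)=\E\cos(|\xi|\sqrt x\,\omega)$. Since $|\varphi'|\le|\xi|^2$, formula (\ref{ibp}) gives $|\hat h(\xi)|\le|\xi|^2\|h\|_*$. On $\mathcal B$ we also have $|\hat h(\xi)|\le C_m\langle\xi\rangle^{-m}$ for every $m$. A geometric mean of these two bounds and Fourier inversion give $\|\partial^jh\|_{L^\infty}\le C_j\|h\|_*^{\sqrt\eta}$. A second geometric mean, with $|\partial^jh(v)|\le C_{j,m}\langle v\rangle^{-m}$, gives $|\partial^jh(v)|\le C\,\|h\|_*^\eta\,\langle v\rangle^{-q-N-1}$. It remains to integrate against $\langle v\rangle^q$. \qed

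\end{document}
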